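\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{theoremC}{Theorem~C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\In}{in}

\begin{document}

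\title{Fano and weak Fano Hessenberg varieties beyond type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe, Fujita and Zeng determined which regular semisimple Hessenberg varieties of type A are Fano or weak Fano. We classify the Fano ones in every Lie type. We classify the weak Fano ones in all classical types and in type $G_2$, by showing that a nef anti-canonical bundle is big. The main step is Hodge-theoretic: it excludes Calabi--Yau fibers for the projections to partial flag varieties. It also gives a new proof in type A.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected complex algebraic group, with Borel subgroup $B$ and Lie algebras $\fg\supset\fb$. A Hessenberg space is a $B$-stable subspace $H\subseteq\fg$ containing $\fb$. It has the form $H=\fb\oplus\bigoplus_{\beta\in I}\fg_{-\beta}$ for a lower ideal $I$ in the poset $\Phi^+$ of positive roots. To $H$ and a regular semisimple $S\in\fg$, De Mari--Procesi--Shayman \cite{DPS} attached the smooth projective variety
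\[
\Hess(S,H)\coloneqq\{gB\in G/B\mid \Ad(g^{-1})S\in H\}.
\]
It is connected exactly when $I$ contains the set $\Delta$ of simple roots. These varieties interpolate between the toric variety of Weyl chambers ($I=\Delta$) and the flag variety ($I=\Phi^+$). In type A, Abe--Fujita--Zeng \cite{AFZ} found all $H$ for which the anti-canonical bundle is ample (the Fano case) or nef and big (the weak Fano case). This paper treats the other types.

Let $I_k$ be the set of positive roots of height at most $k$.

\begin{theoremA}
Let $X=\Hess(S,H)$ be a connected regular semisimple Hessenberg variety of any Lie type. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ is Fano;
\item[(ii)] $I=I_k$ for some $k\ge k_0$, where $k_0$ is given by
\end{itemize}
\[
\begin{array}{c|ccccccccc}
\text{type}&A_{n-1}&B_n&C_n&D_n&E_6&E_7&E_8&F_4&G_2\\ \hline
k_0&\lfloor n/2\rfloor&n+1&2n-1&n-1&6&9&15&9&4
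\end{array}
\]
\end{theoremA}

In type C, for instance, only the flag variety is Fano. To describe the weak Fano varieties, let $\alpha\in\Delta$. We call $(\beta,\gamma)$ an \textbf{$\alpha$-pair} if $\beta\in I$, $\gamma\in\Phi^+\setminus I$ and $\gamma-\beta\in\Z_{>0}\alpha$. Let $c_\alpha$ be the number of $\alpha$-pairs.

\begin{theoremB}
Let $X=\Hess(S,H)$ be a connected regular semisimple Hessenberg variety of type $A$, $B$, $C$, $D$ or $G_2$. The following are equivalent:
\begin{itemize}
\item[(i)] $-K_X$ is nef;
\item[(ii)] $X$ is weak Fano;
\item[(iii)] $c_\alpha\le2$ for every $\alpha\in\Delta$.
\end{itemize}
\end{theoremB}

The equivalence of (i) and (iii) holds in every type. We do not prove that (i) implies (ii) in types $F_4$, $E_6$, $E_7$ and $E_8$. What remains there is the non-vanishing of finitely many intersection numbers, which we have not computed.

The Kawamata--Viehweg theorem \cite[Theorem~4.3.1]{Laz} and \cite[Corollary~1.3.2]{BCHM} give the following consequence.

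\begin{corollary}
If $X$ satisfies the conditions of Theorem~{\rm B}, then $X$ is a Mori dream space, and $H^i(X,L)=0$ for every nef line bundle $L$ and every $i>0$.
\end{corollary}

The proof of bigness in \cite{AFZ} starts from a formula of Anderson--Tymoczko, which writes the class of $X$ in type A as a sum of classes of Richardson varieties. Our argument is different. If $-K_X$ is nef and not big, then a projection of $X$ to some $G/P$ has positive-dimensional fibers with trivial canonical bundle. For general $S$ these are the general fibers of
\[
\varphi\colon P\times^BH\to\fg,\qquad[p,x]\mapsto\Ad(p)x,
\]
and the next theorem excludes them. It requires no positivity assumption.

\begin{theoremC}
Let $G$ be of classical type, $H$ any Hessenberg space, and $P\supseteq B$ the parabolic subgroup whose Levi factor has simple roots $J\subseteq\Delta$. In type $D_n$, assume that $J$ contains both or neither of $\alpha_{n-1},\alpha_n$. Then a general fiber $F$ of $\varphi$ satisfies $H^{p,q}(F)=0$ for all $p\ne q$.
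\end{theoremC}

The case of Theorem~B in type D that this misses is settled by a direct computation in Section~\ref{sec:weak}.

Several ideas in the proof of Theorem~C come from elsewhere. The reduction by tori to a prehomogeneous situation follows the treatment of Springer fibers by De Concini--Lusztig--Procesi \cite{DLP}. The group that we let act is modeled on the two-sided actions in Lusztig's parabolic character sheaves \cite{Lus04} and in supercharacter theory \cite{DI}. Lemma~\ref{lem:open} adapts the usual proof that nilpotent varieties are isotropic \cite[Section~12]{Lus91}.

Outside type A, line bundles on $\Hess(S,H)$ were studied by Ghosh--Saha \cite{GS}. Brosnan--Hong--Lee \cite{BHL} showed that $\Hess(S,H)$ is a degeneration of a Lusztig variety when $H/\fb$ is the tangent space of a smooth Schubert variety. Outside type A not every $H$ is of this form \cite{BHL,TS}. We use no result on Lusztig varieties; see Remark~\ref{rem:cell}.

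\section{Basic definitions and notations}

\subsection{Roots and line bundles}
Fix a maximal torus $T\subset B$. We use Bourbaki's notation for roots. We write $\beta\le\gamma$ if $\gamma-\beta$ is a sum of simple roots, and say that $\gamma$ covers $\beta$ if $\gamma-\beta\in\Delta$. The highest root is $\theta$, the fundamental weights are $\varpi_\alpha$, and their sum is $\rho$. In simply laced types all roots are called long.

For a weight $\mu$ let $L_\mu\coloneqq G\times^B\C_{-\mu}$; its restrictions carry the same name. If $\mu$ is dominant, then $L_\mu$ is the pull-back of an ample bundle on $G/P$, where $P$ corresponds to the simple roots orthogonal to $\mu$.

Whenever we write $X=\Hess(S,H)$, we assume $\Delta\subseteq I$ and, after conjugation, $S\in\Lie(T)$. By \cite{DPS}, $X$ is the connected, transversal zero locus of a section of $G\times^B(\fg/H)$. These varieties are the fibers of $G\times^BH\to\fg$ over the regular semisimple locus, and they form a smooth family there.

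\subsection{Facts from Hodge theory}
A mixed Hodge structure is \textbf{Hodge--Tate} if only types $(p,p)$ occur in it. We use the same word for a smooth projective variety whose cohomology has this property. We need three standard facts.
\begin{itemize}
\item[(H1)] Let $\C^\times$ act on a smooth projective variety $F$ with fixed components $F_i$. Then $H^{p,q}(F)\cong\bigoplus_iH^{p-n_i,q-n_i}(F_i)$ for some integers $n_i$ \cite{CS}.
\item[(H2)] Let $M^\circ\to O$ be a smooth projective morphism onto a smooth connected variety. Every monodromy invariant class of degree $k$ on a fiber is the restriction of a class in $W_kH^k(M^\circ)$ \cite[4.1.1]{Del}.
\item[(H3)] Let $M^\circ$ be a smooth open subset of a variety $M$ whose Borel--Moore homology is Hodge--Tate. Then $W_kH^k(M^\circ)$ is Hodge--Tate.
\end{itemize}
For (H3), note that $H^{BM}_{j-1}(M\setminus M^\circ)$ has weights at least $1-j$. So $W_{-j}H_j^{BM}(M^\circ)$ comes from $H^{BM}_j(M)$, and Poincar\'e duality applies.

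\section{Fano Hessenberg varieties}

\subsection{The anti-canonical bundle}
Set $\xi\coloneqq\sum_{\beta\in I}\beta$. The arguments of \cite[Section~3]{AFZ} give the following in any type (compare \cite{GS}).

\begin{lemma}\label{lem:xi}
The anti-canonical bundle of $X$ is $L_\xi$, and $\xi=\sum_{\alpha\in\Delta}(2-c_\alpha)\varpi_\alpha$. It is nef if and only if all $c_\alpha\le2$, and ample if and only if all $c_\alpha\le1$.
\end{lemma}

\begin{proof}
The first claim is the adjunction formula. The set $\Phi^+\setminus\{\alpha\}$ is a union of $\alpha$-strings. Consider a string whose lowest $a$ roots lie in $I$ and whose other $b$ roots do not. It contributes $-ab$ to $\langle\xi,\alpha^\vee\rangle$ and $ab$ to $c_\alpha$. The root $\alpha$ contributes $2$, and the formula follows.

The Schubert curve attached to $\alpha$ lies in $X$, because $S\in\fb\oplus\fg_{-\alpha}\subseteq H$. The degree of $L_\xi$ on it is $2-c_\alpha$, so the stated conditions are necessary. They are sufficient already on $G/B$.
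\end{proof}

\subsection{Proof of Theorem~A}
The highest short root has height $n$, $2n-2$, $8$, $3$ in types $B_n$, $C_n$, $F_4$, $G_2$. Hence $k\ge k_0$ is equivalent to
\begin{equation}\label{eq:k0}
2k\ge\hgt\theta,\quad\text{and every short root has height less than }k.
\end{equation}
If there are short roots, the second condition implies the first. We recall that a root which is a difference of two long roots is long.

\begin{proof}[Proof of Theorem~A]
Assume (ii). If an $\alpha$-pair exists, then its string contains roots $\beta$ and $\beta+\alpha$ of heights $k$ and $k+1$. They are long, so $\alpha$ is long, and every $\alpha$-pair has this form. Suppose $(\beta',\beta'+\alpha)$ is a second one. Distinct roots of equal height have non-positive inner product, and $(\alpha,\beta')<0$. So $\beta+\alpha+\beta'$ is a root of height $2k+1$, contradicting \eqref{eq:k0}. Hence $c_\alpha\le1$ for all $\alpha$.

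Conversely, assume that all $c_\alpha\le1$. Let $k$ be the largest height occurring in $I$.

\smallskip
\emph{Step 1: every short root has height less than $k$.}
A string in a simple direction with at least three roots lies in $I$ as soon as it meets $I$. If $R\subseteq I$ and $R+\alpha'$ are two such strings with $\alpha'\in\Delta$, then $R+\alpha'\subseteq I$, since otherwise $c_{\alpha'}\ge3$. We apply these two rules.
\begin{itemize}
\item In type $B_n$, the strings $\{e_i-e_n,e_i,e_i+e_n\}$ for $i=n-1,\dots,1$ give $e_1+e_n\in I$.
\item In type $C_n$, the strings $\{2e_{i+1},e_i+e_{i+1},2e_i\}$ give $2e_1\in I$.
\item In type $G_2$, the $\alpha_1$-string through $\alpha_2$ gives $3\alpha_1+\alpha_2\in I$.
\item In type $F_4$, the strings $\{0100,0110,0120\}$, $\{1100,1110,1120\}$, $\{1120,1121,1122\}$, $\{1220,1221,1222\}$ and $\{1222,1232,1242\}$, taken in this order, give $1242\in I$.
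\end{itemize}
In each case we have found a root of height $k_0$ in $I$.

\smallskip
\emph{Step 2: $I=I_k$.}
Suppose that a long root $\delta$ of height at least $3$ covers two long roots $\delta-\alpha$ and $\delta-\alpha'$. Then $\langle\delta-\alpha,\alpha'^\vee\rangle\ge1$, and so
\begin{equation}\label{eq:diamond}
\delta-\alpha-\alpha'\in\Phi^+.
\end{equation}
Let $\Gamma_j$ be the graph on the roots of height $j$ in which two roots are adjacent if some root covers both. For $j=\hgt\theta$ it is a point. Let $k\le j<\hgt\theta$. Every root of height $j$ has a cover, and by \eqref{eq:diamond} two adjacent vertices of $\Gamma_{j+1}$ cover a common root. By descending induction, $\Gamma_k$ is connected.

If some root of height $k$ is not in $I$, then $k\ge2$, and $\Gamma_k$ has adjacent vertices $\delta-\alpha\in I$ and $\delta-\alpha'\notin I$. Then $(\delta-\alpha,\delta)$ and $(\delta-\alpha-\alpha',\delta-\alpha')$ are two $\alpha$-pairs, which is impossible. Thus $I$ contains all roots of height $k$, and $I=I_k$.

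\smallskip
\emph{Step 3: $2k\ge\hgt\theta$.}
We may assume that the type is simply laced. Since $\sum_{\beta\in\Phi^+\setminus I}\beta=\sum_\alpha c_\alpha\varpi_\alpha$, we have
\[
\sum_{\beta\in\Phi^+\setminus I}\langle\beta,\theta^\vee\rangle\le\langle\rho,\theta^\vee\rangle=\hgt\theta .
\]
The roots with $\langle\beta,\theta^\vee\rangle=1$ form $\hgt\theta-1$ pairs $\{\beta,\theta-\beta\}$. If $2k<\hgt\theta$, then $\theta$ and at least one member of each pair lie outside $I$. The left-hand side is then at least $\hgt\theta+1$, a contradiction.
\end{proof}

\section{Relation with parabolic collapsings}

\subsection{Bigness and generic finiteness}
Let $P\supseteq B$ be the parabolic subgroup attached to $J\subseteq\Delta$. Put
\[
Y\coloneqq P\times^BH=\{(pB,x)\in P/B\times\fg\mid x\in\Ad(p)H\}.
\]
The second projection $\varphi$ is projective; it is a collapsing in the sense of Kempf \cite{Kem}. Let $Z$ be its image and $F_x\coloneqq\varphi^{-1}(x)$. Let $U$ be the largest open subset of the smooth locus of $Z$ over which $\varphi$ is smooth. It is dense and connected. So the \textbf{general fibers} $F_x$, $x\in U$, all have the same Hodge numbers.

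\begin{lemma}\label{lem:big}
Assume that $\xi$ is dominant and that $J=\{\alpha\in\Delta\mid c_\alpha=2\}$.
\begin{itemize}
\item[(1)] The general fibers of $\varphi$ have trivial canonical bundle.
\item[(2)] If they are finite, then $X$ is weak Fano.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $2\rho_J$ be the sum of the positive roots spanned by $J$. The weights of $H$ add up to $2\rho-\xi$, so $K_Y$ is the pull-back of $L_{2\rho-2\rho_J-\xi}$ from $P/B$. This weight is orthogonal to $J$, and hence $K_Y$ is trivial. The normal bundle of a general fiber is trivial too.

(2) The map $G\times^BH=G\times^PY\to G\times^PZ\subseteq G/P\times\fg$ is generically finite. Its source is irreducible and dominates $\fg$. Hence $\Hess(S,H)\to G/P$ is generically finite onto its image for general $S$, and then $\int_Xc_1(L_\xi)^{\dim X}>0$. This number is the same for all regular semisimple $S$. Now apply \cite[Theorem~2.2.16]{Laz}.
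\end{proof}

\begin{remark}\label{rem:cell}
For a Lusztig variety one might try to obtain bigness from an ample divisor supported on the anti-canonical boundary of a Bott--Samelson resolution. Such a divisor need not exist: the open cell can contain a complete curve, contrary to the affineness statement in \cite{BHL}. Take $s=\operatorname{diag}(s_1,\dots,s_5)\in GL_5$ regular, $v=\sum_{i\le4}e_i$ and $v'=\sum_{i\le4}(s_i-s_5)^{-1}e_i$. For every basis $f,f'$ of $\langle v',e_5\rangle$, the matrix of $s$ in the basis $(v,f,sv,f',s^2v)$ lies in the Bruhat cell of $32541$. The corresponding flags form a projective line.
\end{remark}

\subsection{Algebras with involution}
We prove Theorem~C in a setting that is closed under taking centralizers of tori. For the rest of this section, $A$ is a finite product of complex matrix algebras with a $\C$-linear anti-automorphism $*$ satisfying $*^2=\mathrm{id}$. The group $G$ is now the identity component of $\{a\in A\mid aa^*=1\}$. It is reductive, with $\fg=\{x\in A\mid x^*=-x\}$. Let $\tr$ be the sum of the matrix traces. It is $*$-invariant, so the form $\tr(xy)$ is non-degenerate on $A$ and on $\fg$.

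Let $T\subseteq B\subseteq P$ and $H$ be as before. Choose a cocharacter $\lambda$ of $T$ defining $P$. Conjugation by $\lambda$ gives a $*$-stable grading $A=\bigoplus_iA_i$, with $\fp=\fg\cap A_{\ge0}$. Put $\fl\coloneqq\fg\cap A_0$ and $\fu\coloneqq\fg\cap A_{>0}$, and let $\fz$ be the center of $\fl$. Let $L$ be the Levi quotient of $P$.

\begin{theorem}\label{thm:tate}
Assume that
\begin{equation}\label{eq:star}
ax+xa^*\in H\qquad\text{for all }a\in A_{>0},\ x\in H.
\end{equation}
Then the general fibers of $\varphi$ are Hodge--Tate.
\end{theorem}

Condition \eqref{eq:star} enlarges the symmetry group of $\varphi$. The connected group $\widehat P\coloneqq P\cdot(1+A_{>0})$ acts on $\fg$ by $x\mapsto axa^*$, extending the adjoint action of $P$. Its normal subgroup $1+A_{>0}$ preserves $H$ by \eqref{eq:star}, and hence preserves each $\Ad(p)H$. Each $\Ad(p)H$ also contains $\fz+\fu$. The group $\widehat P$ preserves $\fu$ and $\fz+\fu$, and it acts trivially on their quotient. Therefore the connected group
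\[
\Gamma\coloneqq\widehat P\ltimes(\fz+\fu),\qquad x\mapsto axa^*+z,
\]
acts on $Y$ and $Z$, where it acts on $P/B$ through $L$. The map $\varphi$ is equivariant, and $U$ is $\Gamma$-stable.

\begin{lemma}\label{lem:pi0}
For $x\in\fg$, the component group of the stabilizer $\Gamma_x$ is an elementary abelian $2$-group.
\end{lemma}

\begin{proof}
We identify $\Gamma_x$ with $\{a\in\widehat P\mid axa^*-x\in\fz+\fu\}$. The map $a\mapsto axa^*-x$ is a homomorphism to the vector group $(\fz+\fu)/\fu$, so its image is connected. It suffices to treat its kernel $K$. The set
\[
R\coloneqq\{(a,b)\in A_{\ge0}\times A_{\ge0}\mid a-b\in A_{>0},\ ax-xb\in A_{>0}\}
\]
is an algebra with the involution $(a,b)^\dagger=(b^*,a^*)$. The first projection identifies its unitary group $\mathrm U(R)=\{r\mid rr^\dagger=1\}$ with
\[
\{a\in A_{\ge0}^\times\mid aa^*\in1+A_{>0},\ axa^*-x\in\fu\}.
\]
The first condition alone defines a group with identity component $\widehat P$. So $K$ is open in $\mathrm U(R)$. The map $\mathrm U(R)\to\mathrm U(R/\operatorname{rad}R)$ has unipotent kernel and is surjective on Lie algebras. Its target is a product of general linear, symplectic and orthogonal groups. Thus $\pi_0(K)$ embeds in a power of $\Z/2\Z$.
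\end{proof}

For $x\in\fg$, put $P_x\coloneqq\{p\in P\mid\Ad(p)x-x\in\fu\}$.

\begin{lemma}\label{lem:open}
Suppose that for all $x\in U$, every torus in $P_x$ has central image in $L$. Then $\Gamma$ has an open orbit in $Z$.
\end{lemma}

\begin{proof}
Let $N_x\subseteq\fg$ be the orthogonal complement of the tangent space of $\Gamma x$ at $x$. For $y\in\fg$ and $a\in A$ we have $\tr(y(ax+xa^*))=2\tr(xya)$. Hence
\[
N_x=\{y\in\fp\mid \tr(y\fz)=0,\ [x,y]\in\fu,\ xy\in A_{\ge0}\}.
\]
In particular, for $y\in N_x$ the products $xy$ and $yx$ lie in $A_{\ge0}$ and have the same component of degree $0$. We will show that $N_x$ is orthogonal to $T_xZ$ for general $x$.

\smallskip
\emph{Step 1: for $x\in U$ and $y\in N_x$, the component $y_0\in\fl$ is nilpotent.}
We have $y\in\Lie(P_x)$, so the semisimple part of $y$ is tangent to a torus of $P_x$. By hypothesis, the semisimple part of $y_0$ lies in $\fz$. It is orthogonal to $\fz$, since both $y_0$ and its nilpotent part are. The trace form is non-degenerate on $\fz$, being positive definite on the real span of the cocharacters. So the semisimple part vanishes.

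\smallskip
\emph{Step 2: $xy$ is nilpotent.}
Let $V$ be a faithful $A$-module, with the filtration $V_{\ge i}$ defined by $\lambda$. Let $E$ and $E'$ be the sums of the generalized eigenspaces with non-zero eigenvalue of $xy$ and of $yx$. These two operators preserve the filtration and agree on $\operatorname{gr}V$, so $\operatorname{gr}E=\operatorname{gr}E'$. The operator $y$ maps $E$ isomorphically onto $E'$ and preserves the filtration. Comparing dimensions, it maps $E\cap V_{\ge i}$ onto $E'\cap V_{\ge i}$ for all $i$. Thus $y_0$ acts invertibly on $\operatorname{gr}E$, and Step~1 gives $E=0$.

\smallskip
\emph{Step 3: orthogonality.}
Over a dense open subset of $U$ the spaces $N_x$ form a vector bundle. Let $(x(t),y(t))$ be a holomorphic arc in its total space. It suffices to prove $\tr(y\dot x)=0$, and we may do so on any small disc of parameters.

Choose a Borel subalgebra $\widehat\fb$ of $A$ with $A_{>0}\subseteq\widehat\fb\subseteq A_{\ge0}$, and let $\widehat{\mathfrak n}$ be its nilradical. The degree $0$ component of $xy$ is nilpotent, and $A_0$ has finitely many nilpotent conjugacy classes. So on some disc there is a holomorphic $g(t)\in A_0^\times$ such that $x'=g^{-1}xg$ and $y'=g^{-1}yg$ satisfy
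\[
x'y'\in\widehat{\mathfrak n},\qquad y'x'\in\widehat{\mathfrak n}.
\]
Left and right multiplication by $\widehat\fb^\times$ has finitely many orbits on $A$, represented by partial permutation matrices. On a smaller disc $x'(t)$ stays in one orbit, so $\dot x'=bx'+x'b'$ with $b,b'\in\widehat\fb$. Therefore
\[
\tr(y\dot x)=\tr(x'y'b)+\tr(y'x'b')+\tr\bigl(\dot gg^{-1}[x,y]\bigr)=0,
\]
since each term is the trace of an element of $\widehat{\mathfrak n}$.
\end{proof}

\subsection{Proof of Theorem~C}

\begin{proof}[Proof of Theorem~\ref{thm:tate}]
We use induction on $\dim\fl$.

\smallskip
\noindent\textbf{Case 1:} for some $x\in U$, the group $P_x$ contains a one-dimensional torus $T_0$ with non-central image in $L$.

After conjugating by $P$, we may assume $T_0\subseteq T$. After subtracting an element of $\fu$, we may assume that $T_0$ fixes $x$. Both operations preserve $U$. By (H1), it is enough to show that $F_x^{T_0}$ is Hodge--Tate.

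Let $A'$, $G'$, $P'$ be the centralizers of $T_0$ in $A$, $G$, $P$. Then $A'$ is a $*$-stable product of matrix algebras, and $G'$ is the group attached to it. Each component $Y'$ of $Y^{T_0}$ has the form $P'\times^{B'}H'$, where
\[
B'=wBw^{-1}\cap G',\qquad H'=(\Ad(w)H)^{T_0}
\]
for some $w\in N_P(T)$. The space $H'$ is a Hessenberg space for $(G',B')$. It satisfies \eqref{eq:star} for $A'$ and the same $\lambda$. The Levi factor of $P'$ is smaller than $L$, so the induction hypothesis applies to $Y'$.

Over $U^{T_0}$ the map $Y^{T_0}\to\fg$ is smooth and proper with values in $U^{T_0}$. So if $Y'$ meets $F_x$, its image meets $U$ in a connected component of the smooth variety $U^{T_0}$. Hence $F_x\cap Y'$ is a general fiber for $Y'$, and it is Hodge--Tate.

\smallskip
\noindent\textbf{Case 2:} there is no such torus.

By Lemma~\ref{lem:open} there is an open orbit $O=\Gamma x\subseteq U$. The monodromy of $\varphi$ over $O$ factors through the action of $\pi_0(\Gamma_x)$ on $H^*(F_x)$, which preserves the Hodge decomposition. Suppose that $H^{p,q}(F_x)\neq0$. By Lemma~\ref{lem:pi0} it contains a class $c\ne0$ on which the monodromy acts by signs. Then
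\[
c\otimes c\in H^{2p,2q}(F_x\times F_x)
\]
is monodromy invariant.

Let $M\coloneqq Y\times_ZY$, and let $M^\circ$ be its part over $O$. There are finitely many $P$-orbits on $P/B\times P/B$, and each is an affine space bundle over $P/B$. Over each orbit, $M$ is a vector bundle with fiber of the form $H\cap\Ad(w)H$. So the Borel--Moore homology of $M$ is Hodge--Tate. By (H2) and (H3), we conclude that $p=q$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
For $\mathfrak{sp}_N$ and $\mathfrak{so}_N$, take $A=M_N(\C)$ with the adjoint involution. In type A, add the scalar matrices to $\fg$ and to $H$, which does not change the fibers. Then take $A=M_N(\C)\times M_N(\C)^{\mathrm{op}}$ with the exchange involution. Choose $\lambda$ with the same positive value on all simple roots outside $J$.

The weights of $T$ on $A$ are differences of weights of $\C^N$. The latter are totally ordered, except that $e_n$ and $-e_n$ are incomparable in type $D_n$. In that type, $2e_n=\alpha_n-\alpha_{n-1}$ has degree $0$ by our assumption on $J$. So every weight of $A_{>0}$ is a sum of simple roots. The space $H$ is the sum of the weight spaces of $\fg$ over an upward closed set of weights. This gives \eqref{eq:star}, and Theorem~\ref{thm:tate} applies.
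\end{proof}

\section{Weak Fano Hessenberg varieties}\label{sec:weak}

In this section $\xi$ is dominant and $J=\{\alpha\in\Delta\mid c_\alpha=2\}$. In Sections~\ref{sub:D1} and~\ref{sub:D2} we assume that the type is $D_n$ with $n\ge4$, and that
\begin{equation}\label{eq:special}
\alpha_{n-1}\in J,\qquad\alpha_n\notin J,\qquad I\ne\Delta\cup\{\alpha_2+\alpha_4\}\ \text{ if }n=4.
\end{equation}

\subsection{Passing to a symmetric ideal}\label{sub:D1}

\begin{lemma}\label{lem:plus}
There is an index $r\le n-3$ with $\alpha_r\in J$ and the following properties.
\begin{itemize}
\item[(1)] $I^+\coloneqq I\sqcup\{e_r-e_n,\,e_r+e_{n-1}\}$ is a lower ideal, stable under $e_n\mapsto-e_n$.
\item[(2)] $I^+$ contains no root $e_l-e_{n-1}$ with $l<r$, and no root $e_l+e_j$ with $l\in\{r,r+1\}$ and $j\le n-2$.
\item[(3)] The Hessenberg space $H^+$ of $I^+$ is stable under the parabolic subgroup $Q$ attached to $\{\alpha_r,\alpha_{n-1}\}$. The map $Q\times^BH\to H^+$ is surjective and generically finite.
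\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:special}, the coefficient of $e_n$ in $\xi$ is positive. So there is $r\le n-2$ with $e_r+e_n\in I$ and $e_r-e_n\notin I$. Then
\[
(e_r-e_{n-1},\,e_r-e_n),\qquad(e_r+e_n,\,e_r+e_{n-1})
\]
are $\alpha_{n-1}$-pairs, and there can be no others. It follows that $r$ is unique and that $e_l-e_{n-1}\notin I$ for $l<r$.

Suppose $r=n-2$. There are two $\alpha_{n-3}$-pairs, starting at $\alpha_{n-2}$ and at $e_{n-2}+e_n$. There are two $\alpha_{n-2}$-pairs, starting at $\alpha_{n-3}$ and at $\alpha_{n-1}$. If $n\ge5$, then $e_{n-4}-e_{n-2}$ either ends a third $\alpha_{n-3}$-pair or starts a third $\alpha_{n-2}$-pair, which is impossible. If $n=4$, then $I$ is the ideal excluded in \eqref{eq:special}. Hence $r\le n-3$.

Since $e_{r+1}+e_n\in I$, the first paragraph shows that $e_{r+1}-e_n$ and $e_{r+1}+e_{n-1}$ lie in $I$. Thus
\[
(e_{r+1}-e_n,\,e_r-e_n),\qquad(e_{r+1}+e_{n-1},\,e_r+e_{n-1})
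\]
are $\alpha_r$-pairs. So $\alpha_r\in J$, and there are no other $\alpha_r$-pairs. Statements (1) and (2) follow.

The ideal $I^+$ has no $\alpha_r$-pair and no $\alpha_{n-1}$-pair, so $H^+$ is $Q$-stable. The fibers of $Q\times^BH\to H^+$ are zero loci of sections of $Q\times^B(H^+/H)$ on $Q/B\cong\mathbb P^1\times\mathbb P^1$. Both Chern roots of this bundle have bidegree $(1,1)$, so its second Chern class is non-zero. The map is therefore surjective, and its source and target have the same dimension.
\end{proof}

Write $\bar\imath=2n+1-i$, and realize $\fg$ as the matrices with $x_{ji}=-x_{\bar\imath\bar\jmath}$, with $B$ upper triangular. Put $e_{\bar\imath}=-e_i$. For a weight $\mu=\sum_{i\le n}\mu_ie_i$ put $\mu_{\bar\imath}=-\mu_i$.

Let $h$ be the smallest weakly increasing function on $\{1,\dots,2n\}$ such that $x_{ji}=0$ for all $x\in H^+$ and $j>h(i)$. For $a<b$, the weight $e_a-e_b$ is a sum of simple roots unless $(a,b)=(n,n+1)$. Together with the symmetry in Lemma~\ref{lem:plus}\,(1), this gives
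\[
H^+=\{x\in\fg\mid x_{ji}=0\text{ for }j>h(i)\}.
\]
We have $h(i)\ge i$, and $j\le h(i)$ if and only if $\bar\imath\le h(\bar\jmath)$. By Lemma~\ref{lem:plus},
\begin{equation}\label{eq:h}
h(l)\le n-2\quad(l<r),\qquad h(r)=h(r+1)=n+2.
\end{equation}
Put $k(i)\coloneqq h(i)-i$ and $m\coloneqq\max\{l\mid h(l)<\bar l\}$. Then $r+1\le m\le n-2$.

Let $\xi^+$ be the sum of the roots in $I^+$. The sum of all $e_i-e_j$ with $i<j\le h(i)$ equals $2\xi^++\sum_{m<l\le n}2e_l$. Hence, for $l\le n$,
\begin{equation}\label{eq:xiplus}
\xi_l^+=\begin{cases}k(l)-k(\bar l)&(l\le m),\\ k(l)-k(\bar l)-1&(l>m).\end{cases}
\end{equation}

\subsection{A point where the collapsing is an immersion}\label{sub:D2}
We arrange the $2n$ rows and $2n$ columns in one word. Rows appear in increasing order, columns appear in increasing order, and row $j$ precedes column $i$ exactly when $j\le h(i)$. Read rows as opening brackets and columns as closing brackets. The word is balanced. Let $w(i)$ be the row matched with column $i$. The number of bracket pairs strictly enclosing the pair of column $i$ is $k(i)$. For the pair of row $j$ this number is $k(\bar\jmath)$.

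Reversal of the word exchanges row $j$ with column $\bar\jmath$. The first half of the word consists of the columns $i\le m$ and the rows $j\le2n-m$. Let $b_1<\dots<b_{2n-2m}$ be the columns whose bracket pairs enclose the midpoint. Then $w(b_t)=\bar b_t$ and $k(b_t)=2n-2m-t$. Define a permutation $u$ by
\[
u(b_{2t-1})=\bar b_{2t},\qquad u(b_{2t})=\bar b_{2t-1},\qquad u(i)=w(i)\ \text{ otherwise}.
\]
It satisfies $u(i)\le h(i)$, $u(i)\ne\bar\imath$ and $u(\overline{u(i)})=\bar\imath$. By \eqref{eq:h} and symmetry,
\begin{equation}\label{eq:u}
u(r)=n+2,\quad u(r+1)=n+1,\quad u(n-1)=\bar r,\quad u(n)=\overline{r+1},
\end{equation}
and none of $r,r+1,n-1,n$ is among the $b_t$.

We say that $(i,j)$ \textbf{leads to} $(u(i),u(j))$ if $u(j)>h(i)$. In that case $i<j$ and $u(i)<u(j)$. The symmetry $(i,j)\mapsto(\bar\jmath,\bar\imath)$ reverses this relation. Let $\tau(i,j)$ be $1$ if $i\le m<j$, and $0$ otherwise. Set
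\[
\Out(i,j)\coloneqq k(i)-k(j)+\tau(i,j),\qquad\In(i,j)\coloneqq\Out(\bar\jmath,\bar\imath).
\]
Call $(i,j)$ a left pair if $i<j\le n$, and a right pair if $n<i<j$. For both kinds, \eqref{eq:xiplus} gives
\begin{equation}\label{eq:inout}
\xi_i^+-\xi_j^+=\In(i,j)+\Out(i,j).
\end{equation}

\begin{lemma}\label{lem:chain}
Let $i<j$.
\begin{itemize}
\item[(1)] If $(i,j)$ leads to no pair, then $\Out(i,j)\ge1$. If no pair leads to $(i,j)$, then $\In(i,j)\ge1$.
\item[(2)] If $(i,j)$ leads to $(i',j')$, then $\Out(i,j)+\In(i',j')\ge0$. This sum equals $2$ when $i\in\{r,r+1\}$ and $j\in\{n-1,n\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Assume $u(j)\le h(i)$. If $j$ is not of the form $b_{2t-1}$, then $w(j)\le u(j)$. So column $i$ lies inside the bracket pair of column $j$, and $k(i)>k(j)$. The same conclusion holds if $j=b_{2t-1}$ and $i>m$. If $j=b_{2t-1}$ and $i\le m$, then column $i$ lies inside the pair of $b_{2t}$. In this case $k(i)\ge k(j)$ and $\tau(i,j)=1$. The second claim follows by symmetry.

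(2) Put $\sigma(l)=k(l)-k(\overline{u(l)})$. It equals $\pm1$ if $l$ is one of the $b_t$, and $0$ otherwise. The sum in question is
\[
\sigma(i)-\sigma(j)+\tau(i,j)+\tau(\overline{j'},\overline{i'}).
\]
Column $i$ precedes row $j'$. If $j$ is one of the $b_t$, then row $j'$ is in the first half of the word. So $i\le m$, and we get $\sigma(i)=0$ and $\tau(i,j)=1$. Symmetrically, if $i$ is one of the $b_t$, then $\sigma(j)=0$ and $\tau(\overline{j'},\overline{i'})=1$. This proves the inequality. The last claim follows from \eqref{eq:u} and $r+1\le m\le n-2$.
\end{proof}

\begin{proposition}\label{prop:D}
Under assumption \eqref{eq:special}, the general fibers of $\varphi$ are finite.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:plus}\,(3), it suffices to find a point at which $P\times^QH^+\to\fg$ has injective differential. We use $[1,x]$, where
\[
x=\sum_ix_iE_{u(i),i}\in H^+
\]
and the scalars $x_i$ are general subject to $x_{\overline{u(i)}}=-x_i$. A kernel vector corresponds to a strictly lower triangular $z\in\fl$ with
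\[
z_{r+1,r}=z_{n,n-1}=0,\qquad[z,x]\in H^+.
\]
Call $(i,j)$ \textbf{active} if $z_{ji}\ne0$. We must show that no pair is active.

Since $z\in\fl$ and $\alpha_n\notin J$, an active pair is a left or a right pair, and it satisfies $\xi_i=\xi_j$. If $(i,j)$ leads to $(i',j')$, then the $(j',i)$ entry of $[z,x]$ vanishes. This says
\begin{equation}\label{eq:link}
x_i\,z_{j'i'}=x_j\,z_{ji}.
\end{equation}
So the active pairs form cycles and maximal chains for the relation ``leads to''. A right pair never leads to a left pair.

Consider a cycle $(i_t,j_t)$. By symmetry we may assume that it consists of left pairs. The $i_t$ and the $j_t$ run through orbits of $u$ in $\{1,\dots,n\}$. These two orbits differ, because $\sum i_t<\sum j_t$. The corresponding $x_i$ are independent, whereas \eqref{eq:link} gives $\prod x_{i_t}=\prod x_{j_t}$. So there is no active cycle.

Now consider a maximal active chain $(i_1,j_1),\dots,(i_\ell,j_\ell)$. Put $\zeta\coloneqq\xi^+-\xi=2e_r+e_{n-1}-e_n$. By \eqref{eq:inout} and Lemma~\ref{lem:chain},
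\begin{equation}\label{eq:sum}
D\coloneqq\sum_t(\zeta_{i_t}-\zeta_{j_t})=\sum_t\bigl(\In(i_t,j_t)+\Out(i_t,j_t)\bigr)\ge2.
\end{equation}
Let $E=\{r,r+1,n-1,n\}$. By \eqref{eq:u}, $\zeta$ is supported on $E\cup u(E)$, and all elements of $u(E)$ exceed $n$. Hence only the last left pair and the first right pair of the chain can contribute to $D$.

Suppose that the chain contains a left pair $(i,j)$ leading to a right pair. The number $\zeta_l+\zeta_{u(l)}$ equals $1$ for $l\in\{r,r+1\}$ and $-1$ for $l\in\{n-1,n\}$. It vanishes for $l\in\{i,j\}\setminus E$. So \eqref{eq:sum} forces $i\in\{r,r+1\}$, $j\in\{n-1,n\}$ and $D=2$. But then Lemma~\ref{lem:chain}\,(2) improves \eqref{eq:sum} to $D\ge4$, a contradiction.

Otherwise we may assume that all pairs of the chain are left pairs. Then $D=\zeta_i-\zeta_j$ for the last pair $(i,j)$. The pairs $(r,r+1)$ and $(n-1,n)$ are not active, so $i=r$ and $j>r+1$. Since $u(j)\le h(r)$, we have $j\ne n$, and thus $D\le2$. On the other hand $h(r+1)=h(r)$, so Lemma~\ref{lem:chain}\,(1) gives
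\[
\Out(r,j)=\Out(r+1,j)+1\ge2 .
\]
This improves \eqref{eq:sum} to $D\ge3$, again a contradiction. Hence $z=0$.
\end{proof}

\subsection{Proof of Theorem~B}
Lemma~\ref{lem:xi} shows that (i) and (iii) are equivalent, and (ii) implies (i). Assume (i). By Lemma~\ref{lem:big}, a general fiber $F$ of $\varphi$ has trivial canonical bundle, and it remains to show that $d\coloneqq\dim F$ is $0$.

Whenever Theorem~C applies, this follows from $H^{d,0}(F)\ne0$. This covers types $A$, $B$ and $C$. It covers type $D_n$ when $J$ contains both or neither of $\alpha_{n-1},\alpha_n$.

In the remaining cases of type $D_n$, a diagram automorphism lets us assume $\alpha_{n-1}\in J$ and $\alpha_n\notin J$. Proposition~\ref{prop:D} then applies, unless $n=4$ and $I=\Delta\cup\{\alpha_2+\alpha_4\}$. The automorphism exchanging $\alpha_1$ and $\alpha_4$ carries this ideal to $\Delta\cup\{\alpha_1+\alpha_2\}$. There $c_{\alpha_3}=c_{\alpha_4}$, so Theorem~C applies.

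In type $G_2$ we have $|J|\le1$, because $\xi\ne0$. So $F$ is a subvariety of $\mathbb P^1$ with trivial canonical bundle, and it is finite. \qed

\subsection{An illustrating example}
In type $D_5$, let $I$ consist of the six positive roots in $e_3,e_4,e_5$ together with
\[
e_1-e_2,\quad e_1-e_3,\quad e_2-e_3,\quad e_2-e_4,\quad e_2+e_5.
\]
Then $\xi=(2,2,2,1,1)$ and $J=\{\alpha_1,\alpha_2,\alpha_4\}$, so \eqref{eq:special} holds. We find $r=2$, $m=3$, $(b_1,\dots,b_4)=(6,7,9,10)$ and
\[
h=(3,7,7,9,9,9,9,10,10,10),\qquad u=(3,7,6,9,8,4,5,10,1,2).
\]
The only left pairs that could be active are $(1,2)$ and $(1,3)$. They lead to $(3,7)$ and $(3,6)$, which are neither left nor right pairs. So \eqref{eq:link} gives $z=0$, and $\Hess(S,H)$ is a weak Fano variety of dimension $11$ that is not Fano.

\end{document}
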